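\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\VC}{\mathit{VC}}
\newcommand{\threshold}{\textnormal{\textsc{Threshold}}}
\newcommand{\bestVC}{\textnormal{\textsc{BestVC}}}

\title{Orienting (hyper)graphs under explorable stochastic uncertainty:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of a hypergraph have random weights with known distributions, each weight can be revealed at a cost, and the lightest vertex of every hyperedge has to be identified. Bampis, D\"urr, Erlebach, de Lima, Megow and Schl\"oter proved that their \threshold{} algorithm, given an $\alpha$-approximation for vertex cover, is $\frac12(\alpha+\sqrt{8-\alpha(4-\alpha)})$-competitive on graphs, and comes arbitrarily close to this ratio on hypergraphs. We give a short proof of this theorem, for arbitrary query costs and every threshold. It describes the optimum by the probability with which it queries each vertex, and perturbs the algorithm's LP solution once. The same probabilities show that their second algorithm, \bestVC{}, has competitive ratio exactly $3/2$, a question they left open, and they give a short proof of its ratio $4/3$ on bipartite graphs.
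\end{abstract}

\section{Introduction}
\label{sec:intro}

In explorable uncertainty, an algorithm starts with rough information about its input and pays for exact values. It is compared with the cheapest set of queries that would have sufficed in hindsight. When the values are chosen by an adversary, a factor of $2$ is unavoidable for deterministic algorithms even on very simple problems. Known distributions make it possible to do better.

We consider the \emph{hypergraph orientation} problem of Bampis et al.~\cite{BDELMS}. The input is a hypergraph $H=(V,E)$. Each vertex $v$ has a query cost $c_v\ge0$ and a hidden weight $w_v$, which has a known continuous distribution on an open interval $I_v=(\ell_v,r_v)$. The weights are independent, and querying $v$ reveals $w_v$. The task is to identify a minimum-weight vertex in every hyperedge at small expected cost. If $H$ is a graph, this is the \emph{graph orientation} problem. We write $c(S)=\sum_{v\in S}c_v$.

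\paragraph{Our contribution.}
The main theorem of~\cite{BDELMS} says that their \threshold{} algorithm, with parameter $d$ and an $\alpha$-approximation for vertex cover, has competitive ratio at most $\max\{1/d,\ \alpha+(2-\alpha)d\}$ on graphs. For the best $d$, this ranges from the golden ratio at $\alpha=1$ to $2$ at $\alpha=2$. In Section~\ref{sec:threshold} we give a simpler proof of this theorem and of its extension to hypergraphs, with the same algorithm and the same constants.

The original proof expresses the expected optimum as a sum over sets of mandatory vertices and shows that it is superadditive over vertex partitions. It then identifies a minimum vertex cover in an auxiliary bipartite graph, obtains a matching from the K\H{o}nig--Egerv\'ary theorem, and charges along the matching. Arbitrary costs require a second argument, with a weighted version of that theorem and a generalized problem in which vertices are split into correlated copies.

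Our proof needs none of these steps. Let $y_v$ be the probability that the optimum queries $v$, and let $\rho$ be the claimed ratio. We charge the algorithm $c_va_v$ at each vertex $v$, for explicit numbers $a_v$. Three one-line inequalities show that the algorithm's LP solution stays feasible when moved slightly in the direction $\rho y-a$. Since that solution is optimal, the direction has nonnegative cost, and the theorem follows. Uniform and arbitrary costs are treated together.

Section~\ref{sec:VC} is not needed for this proof. It applies the probabilities $y_v$ to \bestVC{}, the other algorithm of~\cite{BDELMS}. We show that \bestVC{} is $3/2$-competitive on all hypergraphs, which matches a lower bound in~\cite{BDELMS} and answers a question from its conclusion. We also reprove its ratio of $4/3$ on bipartite graphs.

\paragraph{Related work.}
Explorable uncertainty goes back to Kahan~\cite{Kahan}, whose results cover a single hyperedge with adversarial weights. Chaplick et al.~\cite{CHLT} studied sorting and finding a minimum with stochastic weights. Later work treats orientation with predictions~\cite{ELMS} and stochastic set selection~\cite{MS}; see also Schl\"oter's dissertation~\cite{Schloeter}. Both algorithms analysed here are due to~\cite{BDELMS}, and our charges follow the way that paper groups the cost of \threshold{}. We know of no earlier proof of its main theorem by a different method. The facts on feasible sets and mandatory vertices in Section~\ref{sec:prelim} come from~\cite{Kahan,CHLT,EHLMS,BDELMS}, and we reprove them to be self-contained.

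Two ideas that we use have precedents. First, perturbing a half-integral LP optimum towards a vertex cover is a standard way to prove the Nemhauser--Trotter theorem~\cite{NT}; see, for example,~\cite{HarPeled}. Our direction also accounts for mandatory queries and for the approximation factor. Second, Derakhshan, Durvasula and Haghtalab~\cite{DDH} use the marginals of a random optimal cover, and a surplus or deficit at each vertex, for a different problem, stochastic vertex cover with edge queries. The cover in our proof of Theorem~\ref{thm:bestvc} is a variant of their construction, with a random threshold.

\section{Definitions and preliminary results}
\label{sec:prelim}

This section fixes the model and derives formulas for the expected costs of an algorithm and of the optimum.

\paragraph{Definitions.}
Fix a realization $w$. A query set $Q$ \emph{solves} a hyperedge $F$ if some vertex of $F$ has minimum weight in $F$ under every vector in $\prod_v I_v$ that agrees with $w$ on $Q$. It is \emph{feasible} if it solves all hyperedges, and $\OPT$ is the least cost of a feasible set. An algorithm of cost $\ALG$ is \emph{$\rho$-competitive} if $\EX[\ALG]\le\rho\,\EX[\OPT]$ on every instance.

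In each hyperedge $F$, fix a \emph{leftmost} vertex $v_F$, that is, one with smallest left endpoint. As in~\cite{BDELMS}, instances are assumed to be preprocessed: every hyperedge $F$ has at least two vertices, and
\[
\ell_u<r_{v_F}<r_u\qquad\text{for all }u\in F\setminus\{v_F\}.
\]
Appendix~\ref{app:pre} recalls why this loses no generality. For graphs we use only the first inequality, which says that the intervals of adjacent vertices overlap.

\paragraph{Mandatory vertices.}
A vertex $v$ is \emph{mandatory} in a realization if every feasible set contains it, and $p_v$ is the probability of this event. Supersets of feasible sets are feasible, so $v$ is mandatory exactly when $V\setminus\{v\}$ is infeasible, that is, when
\begin{equation}\label{eq:mand}
\min_{u\in F\setminus\{v\}}w_u\in I_v\qquad\text{for some hyperedge }F\ni v.
\end{equation}
In a graph, this gives $p_v=1-\prod_{u:\{u,v\}\in E}\PR[w_u\notin I_v]$.

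\paragraph{Vertex cover-based algorithms.}
Let $\bar G$ be the graph on $V$ that, for each hyperedge $F$, joins $v_F$ to all other vertices of $F$. If $H$ is a graph, then $\bar G=H$.

\begin{lemma}\label{lem:cover}
Every feasible set is a vertex cover of $\bar G$. Once a vertex cover of $\bar G$ has been queried, the instance can be solved in polynomial time by querying only mandatory vertices.
\end{lemma}

\begin{proof}
Suppose that $v_F$ and another vertex $u\in F$ are both unqueried. Then $v_F$ may be the unique lightest vertex of $F$, as it is leftmost. It may also be heavier than $u$, as their intervals overlap. So $F$ is not solved.

Now suppose that the queried vertices cover $\bar G$ and that $F$ is unsolved. Let $m$ be the smallest revealed weight in $F$, and let $u$ be an unqueried vertex of $F$ with smallest left endpoint. Since $F$ is unsolved, $m>\ell_u$. We also have $m<r_u$. If $u$ is the only unqueried vertex of $F$, which is always so in a graph, this again holds because $F$ is unsolved. Otherwise the cover contains $v_F$, and $m\le w_{v_F}<r_{v_F}<r_u$. Thus the smallest weight in $F\setminus\{u\}$ lies in $(\ell_u,m]\subseteq I_u$, and $u$ is mandatory by~\eqref{eq:mand}. Query it and repeat.
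\end{proof}

A \emph{vertex cover-based} algorithm queries a vertex cover $Q$ of $\bar G$ and then finishes as in the lemma. It queries a vertex outside $Q$ exactly when that vertex is mandatory, so
\begin{equation}\label{eq:alg}
\EX[\ALG]=c(Q)+\sum_{v\notin Q}c_vp_v .
\end{equation}

\paragraph{Marginals of the optimum.}
Let $Q^*$ be a cheapest feasible set for the random realization, with ties broken in a fixed order, and let $y_v=\PR[v\in Q^*]$. Since $Q^*$ contains all mandatory vertices and covers $\bar G$,
\begin{equation}\label{eq:y}
\EX[\OPT]=\sum_{v\in V}c_vy_v,\qquad y_v\ge p_v,\qquad y_u+y_v\ge1\ \text{ for every edge }\{u,v\}\text{ of }\bar G.
\end{equation}

\section{The threshold algorithm for orienting hypergraphs}
\label{sec:threshold}

We prove the theorem for graphs first. For hypergraphs, it then only remains to estimate the probabilities $p_v$.

\subsection{Orienting graphs}

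Algorithm~\ref{alg:threshold} is the algorithm of~\cite{BDELMS}. It uses the linear program
\begin{equation}\tag{LP}\label{eq:LP}
\min\Big\{\sum_v c_vx_v \;:\; x_u+x_v\ge1\text{ for every edge }\{u,v\},\ \ x_v\ge0\text{ for every vertex }v\Big\},
\end{equation}
whose basic feasible solutions have all coordinates in $\{0,\frac12,1\}$~\cite{NT}.\footnote{Add $t$ to each coordinate in $(0,\frac12)$, and subtract $t$ from each coordinate in $(\frac12,1)\cup(1,\infty)$. Tight constraints stay tight, so the result is feasible for small $t$ of either sign. An extreme point therefore has no such coordinates.}
The set $Q$ is a vertex cover, because every edge that avoids $M\cup V_1$ lies inside $V_{1/2}$.

\begin{algorithm}[htb]
\KwIn{A graph instance $G=(V,E)$ and a threshold $d\in(0,1]$}
Let $M=\{v\in V: p_v\ge d\}$\;
Find an optimal basic feasible solution $x^*$ of \eqref{eq:LP} on $G[V\setminus M]$\;
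Let $V_i=\{v\in V\setminus M: x^*_v=i\}$ for $i\in\{0,\frac12,1\}$\;
Find an $\alpha$-approximate minimum-cost vertex cover $\VC'$ of $G[V_{1/2}]$\;
Query $Q=M\cup V_1\cup \VC'$\;
Finish by querying mandatory vertices, as in Lemma~\ref{lem:cover}\;
\caption{\threshold}
\label{alg:threshold}
\end{algorithm}

\begin{theorem}[{\cite[Theorem~3.1]{BDELMS}}]\label{thm:main}
Let $1\le\alpha\le2$, and suppose that an $\alpha$-approximation for vertex cover on $G[V_{1/2}]$ is given. For graph orientation with arbitrary query costs, \threshold{} with parameter $d$ is $\rho$-competitive, where
\[
\rho=\max\{1/d,\ \alpha+(2-\alpha)d\}.
\]
For the best choice of $d$, this equals $\frac12\big(\alpha+\sqrt{8-\alpha(4-\alpha)}\big)$.
\end{theorem}

\begin{proof}
All we use about $M$, $d$ and $\rho$ is that
\begin{equation}\label{eq:hyp}
\rho p_v\ge1\ \text{ on }M,\qquad p_v\le d\le1\ \text{ outside }M,\qquad \rho\ge2d+(1-d)\alpha .
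\end{equation}
In particular, $\rho\ge1+d$.

In every realization, $Q^*\cap V_{1/2}$ covers $G[V_{1/2}]$, so $c(\VC')\le\alpha\,\EX[c(Q^*\cap V_{1/2})]$. The vertices of $V_{1/2}$ therefore contribute to~\eqref{eq:alg} at most
\[
d\,c(V_{1/2})+(1-d)\,c(\VC')\le\sum_{v\in V_{1/2}}c_v\big(d+(1-d)\alpha y_v\big).
\]
Hence
\[
\EX[\ALG]\le\sum_{v\in V}c_va_v,\qquad\text{where}\quad
a_v=\begin{cases}
1 & \text{if }v\in M\cup V_1,\\
p_v & \text{if }v\in V_0,\\
d+(1-d)\alpha y_v & \text{if }v\in V_{1/2}.
\end{cases}
\]
Put $h_v=\rho y_v-a_v$. By~\eqref{eq:y}, it suffices to show that $\sum_{v\in V}c_vh_v\ge0$.

On $M$ we have $h_v\ge\rho p_v-1\ge0$. On $V\setminus M$, consider the constraints of \eqref{eq:LP} that are tight at $x^*$. They are of three kinds, and \eqref{eq:y} and \eqref{eq:hyp} give
\begin{align*}
h_v&=\rho y_v-p_v\ge0
 &&\text{for }v\in V_0,\\
h_u+h_v&=\rho(y_u+y_v)-1-p_v\ge0
 &&\text{for an edge with }u\in V_1,\ v\in V_0,\\
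h_u+h_v&=\big(\rho-(1-d)\alpha\big)(y_u+y_v)-2d\ge0
 &&\text{for an edge with }u,v\in V_{1/2}.
\end{align*}
All other constraints have slack. So $(x^*_v+th_v)_{v\notin M}$ is feasible for small $t>0$, and the optimality of $x^*$ gives $\sum_{v\notin M}c_vh_v\ge0$, as required.

Finally, $\rho$ is smallest when $1/d=\alpha+(2-\alpha)d$. Then $\rho^2=\alpha\rho+2-\alpha$, and the positive root is the stated value.
\end{proof}

\subsection{Orienting hypergraphs}

For a hypergraph, \threshold{} is run on $\bar G$. Computing $p_v$ is now \#P-hard, so it is replaced by an estimate obtained by sampling, as in~\cite{BDELMS}.

\begin{theorem}[{\cite[Theorem~3.2]{BDELMS}}]\label{thm:hyper}
Let $1\le\alpha\le2$ and $\epsilon,\delta\in(0,1)$, and put
\[
R=\frac12\Big(\alpha+(4-2\alpha)\epsilon+\sqrt{\alpha^2+4(2-\alpha)\big(1+\alpha\epsilon+(2-\alpha)\epsilon^2\big)}\Big).
\]
Given an $\alpha$-approximation for vertex cover on $\bar G[V_{1/2}]$, the sampling version of \threshold{} is $R$-competitive for hypergraph orientation with arbitrary query costs, with probability at least $1-\delta$ over its samples. Apart from one call to the approximation algorithm, it runs in time polynomial in the input size, $1/\epsilon$ and $\log(1/\delta)$.
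\end{theorem}

\begin{proof}
Draw $k=\lceil\ln(2|V|/\delta)/(2\epsilon^2)\rceil$ realizations, independently of each other and of the true weights. Let $\hat p_v$ be the fraction of them in which \eqref{eq:mand} holds for $v$. To test~\eqref{eq:mand}, it is enough to sample between which two consecutive interval endpoints each weight falls. Use $M=\{v:\hat p_v\ge1/R+\epsilon\}$ in the first line of the algorithm.

Hoeffding's inequality~\cite{Hoeffding} gives $\PR[|\hat p_v-p_v|>\epsilon]\le2e^{-2k\epsilon^2}\le\delta/|V|$. So with probability at least $1-\delta$, all estimates are within $\epsilon$ of the truth. Fix such samples. The number $R$ is the positive solution of $R=\alpha+(2-\alpha)(1/R+2\epsilon)$. Thus \eqref{eq:hyp} holds with $\rho=R$ and $d=\min\{1,\,1/R+2\epsilon\}$, and the proof of Theorem~\ref{thm:main} applies to $\bar G$ unchanged.
\end{proof}

\section{Vertex cover-based algorithms: further uses of the marginals}
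\label{sec:VC}

The algorithm \bestVC{} of~\cite{BDELMS} starts with a vertex cover $Q$ that minimizes~\eqref{eq:alg}, or equivalently $\sum_{v\in Q}c_v(1-p_v)$. It runs in polynomial time on bipartite graphs. In general, it needs the exact values $p_v$ and an exact vertex cover algorithm.

\subsection{The exact ratio for orienting hypergraphs}

No vertex cover-based algorithm has competitive ratio below $3/2$~\cite[Theorem~2.6]{BDELMS}, so the following bound is tight.

\begin{theorem}\label{thm:bestvc}
\bestVC{} is $\frac32$-competitive for hypergraph orientation with arbitrary query costs.
\end{theorem}

\begin{proof}
Take the set $Q^*$ of a fresh realization, and an independent uniform $\theta\in[0,1]$. Obtain $C$ from $Q^*$ by removing each $v$ with $2\theta(1-y_v)>1$ and adding each $v$ with $2\theta y_v>1$. No vertex satisfies both conditions. If $u$ is removed, then each neighbour $v$ of $u$ in $\bar G$ has $y_v\ge1-y_u$ and is added. So $C$ is a vertex cover.

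Let $q_v=\PR[v\in C]$. Averaging~\eqref{eq:alg} over $Q=C$ and using $p_v\le y_v$ gives
\[
\EX[\bestVC]\le\sum_{v\in V}c_v\big(q_v+(1-q_v)y_v\big).
\]
If $y_v\le\frac12$, then $v$ is never added and $q_v=y_v/(2(1-y_v))$. Hence $q_v+(1-q_v)y_v=\frac32y_v$. If $y_v>\frac12$, then $v$ is never removed and $1-q_v=(1-y_v)/(2y_v)$. Hence
\[
q_v+(1-q_v)y_v=1-\frac{(1-y_v)^2}{2y_v}=\frac32y_v-\frac{(2y_v-1)^2}{2y_v}\le\frac32y_v .
\]
The theorem follows from~\eqref{eq:y}.
\end{proof}

\subsection{Orienting bipartite graphs}

Here we use Egerv\'ary's theorem in the following form~\cite{Schrijver}: on a bipartite graph with nonnegative vertex costs, the minimum cost of a vertex cover equals the optimum of~\eqref{eq:LP}.

\begin{theorem}[{\cite[Theorem~4.1]{BDELMS}}]
\bestVC{} is $\frac43$-competitive for bipartite graph orientation with arbitrary query costs.
\end{theorem}

\begin{proof}
Let $z_v=(\frac43y_v-p_v)/(1-p_v)\ge0$ if $p_v<1$, and $z_v=1$ otherwise. If $z$ is feasible for~\eqref{eq:LP}, then Egerv\'ary's theorem with costs $c_v(1-p_v)$ gives
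\[
\EX[\bestVC]\le\sum_{v\in V}c_v\big(p_v+(1-p_v)z_v\big)\le\tfrac43\,\EX[\OPT].
\]
So consider an edge $\{u,v\}$, where we may assume $p_u\le p_v<1$. By~\eqref{eq:mand}, the events that $u$ and $v$ are mandatory depend on opposite sides of the bipartition, and are therefore independent. Thus $y_u+y_v=1+\PR[u,v\in Q^*]\ge1+p_up_v$. Together with $y_v\ge p_v$, this yields
\begin{align*}
\tfrac34(1-p_u)(1-p_v)(z_u+z_v-1)
&=(1-p_v)(y_u+y_v)+(p_v-p_u)y_v-\tfrac34(1-p_up_v)\\
&\ge(1-p_v)(1+p_up_v)+(p_v-p_u)p_v-\tfrac34(1-p_up_v)\\
&=(1-p_u)\big(p_v-\tfrac12\big)^2+\tfrac14p_u(1-p_v)\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\section{Conclusion}

The guarantee of \threshold{} follows from the marginals of the optimal query set and a single perturbation of the LP solution. The marginals also show that $3/2$ is the best ratio of a vertex cover-based algorithm when running time is unrestricted. We have not addressed two further questions from~\cite{BDELMS}: how \bestVC{} performs with an approximate vertex cover, and whether more adaptive algorithms can beat $3/2$ in general.

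\appendix

\section{Appendix for Section~\ref{sec:prelim}}
\label{app:pre}

We justify the preprocessing assumption, following~\cite{CHLT,BDELMS}. Let $F$ be an unsolved hyperedge, and let $v$ be an unqueried vertex of $F$ with smallest left endpoint. Since $F$ is unsolved, all its weights, revealed or not, exceed $\ell_v$. Suppose that $I_v$ contains a revealed weight of $F$, or the interval of another unqueried vertex of $F$. Then $v$ is mandatory by~\eqref{eq:mand}, and we query it. We repeat this for as long as it applies to some hyperedge.

Now discard the solved hyperedges. In each remaining hyperedge $F$, with $v$ as above, every revealed weight is at least $r_v$. So neither the queried vertices nor the vertices $u$ with $\ell_u\ge r_v$ can be lightest in $F$, and we remove them from $F$. Every remaining $u\ne v$ satisfies $\ell_u<r_v<r_u$, and there is at least one such $u$ because $F$ is unsolved. The residual instance is therefore preprocessed.

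Every feasible set contains the set $P$ of vertices queried so far, and $Q\supseteq P$ is feasible exactly when $Q\setminus P$ is feasible for the residual instance. Conditioned on the revealed weights, the other weights remain independent and keep their distributions. The algorithm and the optimum both pay $c(P)$, so a competitive ratio $\rho\ge1$ on the residual instances carries over to the original instance.

\end{document}
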